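\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Avg}{\operatorname*{Avg}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

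\title{Dilates of algebraic families of patterns in large subsets of $\bZ^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of $k$-point patterns in $\bZ^r$, however sparse, whose Zariski closure is irreducible and each of whose edges spans $\bQ^r$. We show that every set of positive upper Banach density contains a member of the family dilated by almost every multiple of a fixed integer, unless the family satisfies a homogeneous polynomial identity, in which case the statement fails. For almost every dilation, this settles multiple recurrence with a single group element for strongly irreducible subgroups of $\GL_r(\bZ)$, including thin groups without unipotents. We also show that, in every dimension $r\ge 2$, almost all such dilates of a finite lattice set have congruent copies in every set of positive density exactly when the set lies on a sphere.
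\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern} is a tuple $F=(v_1,\dots,v_k)\in(\bQ^r)^k$ with $k\ge2$. A set $E\subseteq\bZ^r$ \emph{contains} $F$ if there is an $x$ with $x+v_i\in E$ for all $i$, and $E$ is \emph{large} if its upper Banach density
\[
d^*(E):=\lim_{N\to\infty}\sup_{x\in\bZ^r}\frac{|E\cap(x+[1,N]^r)|}{N^r}
\]
is positive. By the theorem of Furstenberg and Katznelson \cite{FK}, a large set contains some dilate $mF$ of any given pattern. There is little control over $m$, since a Bohr set can miss most of the dilates in every subgroup $n\bZ$. Control returns when the pattern may be moved by a group. In their study of Ehrhart spectra, Bj\"orklund, Cullman and Fish obtained the following result.

\begin{thm}[\cite{BCF}, Theorem 1.4]\label{thm:BCF}
Let $r\ge2$. For every large $E\subseteq\bZ^r$ there is an $n\in\bN$ such that, whenever $F$ lists the vertices of a lattice simplex, $E$ contains $n\gamma F$ for some $\gamma\in\SL_r(\bZ)$.
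\end{thm}

One element $\gamma$ moves all the vertices. It is produced by a shear that slides the edges independently, a step which needs both the full group $\SL_r(\bZ)$ and the affine independence of the vertices. The theorems for general groups \cite{BB,BFChar,BuF} (see also \cite{CS}) choose a separate group element for each vertex, and so do not preserve the shape of the pattern.

This raises two questions: which groups can replace $\SL_r(\bZ)$, and which patterns can replace simplices? We answer them for irreducible groups and almost every dilation. It turns out that the group plays no role, and only the Zariski closure of the orbit matters.

\begin{defi}\label{def:family}
A non-empty family $\cF\subseteq(\bQ^r)^k$ is called
\begin{itemize}
\item \emph{irreducible} if a product of two polynomials vanishes on $\cF$ only when one of the factors does;
\item \emph{spanning} if for all $i\neq j$ the vectors $v_i-v_j$, $F\in\cF$, span $\bQ^r$;
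\item \emph{obstructed} if there are $d\ge1$ and homogeneous polynomials $P_1,\dots,P_k$ of degree $d$ over $\bQ$ (some possibly zero) such that
\begin{equation}\label{eq:obstruction}
\sum_{i=1}^kP_i(x+v_i)=1\qquad\text{for all }x\in\bQ^r\text{ and }F\in\cF;
\end{equation}
\item \emph{admissible} if it is not obstructed.
\end{itemize}
\end{defi}

We say that a statement holds for \emph{almost every} $m\in\bZ$ if, for each non-constant $q\in\bZ[t]$, the set of $t\in\bZ$ for which it fails at $m=q(t)$ has upper Banach density zero. In particular, the exceptional set itself has upper Banach density zero.

\begin{thm}\label{thm:main}
Let $E\subseteq\bZ^r$ be large and let $k\ge2$. There is an $n\in\bN$ such that, for every irreducible, spanning and admissible family $\cF\subseteq(\bZ^r)^k$ and almost every $m$,
\[
E\text{ contains }nmF\text{ for some }F\in\cF.
\]
Conversely, if $\cF$ is obstructed, there is a large set for which, whatever $n$ is, this fails on a set of $m$ of lower density at least $1/2$.
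\end{thm}

No assumption is made on the size or the distribution of $\cF$. For instance, let $r=1$ and let $S\subseteq\bN$ be any infinite set. The family $\{(s,2s,\dots,ks):s\in S\}$ is admissible, because its Zariski closure contains the zero pattern. So for almost every $m$, the set $E$ contains a $k$-term progression with common difference in $nmS$.

Our main application is to orbits. Recall that $\Gamma$ is \emph{strongly irreducible} if its finite index subgroups act irreducibly on $\bR^r$, and that a matrix is \emph{proximal} if it has a simple eigenvalue whose modulus exceeds that of all the others.

\begin{thm}\label{thm:groups}
Let $r\ge2$, let $E,k,n$ be as in Theorem \ref{thm:main}, let $\Gamma<\GL_r(\bZ)$, and let $F$ consist of $k$ distinct points of $\bZ^r$. In each of the following cases, for almost every $m$ there is a $\gamma\in\Gamma$ such that $E$ contains $nm\gamma F$.
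\begin{enumerate}[\rm(a)]
\item $\Gamma$ is strongly irreducible with a proximal element, and $F$ is affinely independent.
\item $\Gamma$ is Zariski dense in $\SL_r$ or in $\Sp_r$, and $F$ is arbitrary.
\item $\Gamma$ is Zariski dense in $\SO(Q)$ for a non-degenerate rational quadratic form $Q$ in $r\ge3$ variables, and $F$ lies on a level set of $x\mapsto Q(x-z)$ for some $z\in\bQ^r$.
\end{enumerate}
More generally, suppose that $\Gamma$ is irreducible on $\bQ^r$ and has connected Zariski closure. Then the conclusion holds for all large $E$ if and only if there are no homogeneous $\Gamma$-invariant polynomials $P_i$ of a common degree $d\ge1$ with $\sum_iP_i(x+v_i)\equiv1$. In \textup{(c)}, the condition on $F$ is necessary.
\end{thm}

The theorem covers free groups of infinite index without unipotent elements, and cocompact arithmetic groups. By (b), a large set contains the vertices of a polytope with the same Ehrhart polynomial as $nm\Delta$, for any lattice polytope $\Delta$ with $k$ vertices and almost every $m$.

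The method also applies to Euclidean congruence. Magyar \cite{Ma} found congruent copies of dilated simplices in large sets when $r$ exceeds roughly twice the number of vertices. Spherical sets with affine dependencies were treated over finite fields in \cite{LMP}. For almost every dilation, no restriction on the dimension or the dependencies is needed.

\begin{thm}\label{thm:spheres}
Let $r\ge2$. A finite set $F\subseteq\bZ^r$ lies on a sphere if and only if every large $E\subseteq\bZ^r$ admits an $n$ such that, for almost every $m$, some subset of $E$ is congruent to $nmF$. The integer $n$ depends only on $E$ and $|F|$.
\end{thm}

\begin{rem}\label{rem:sharp}
The exceptional set in Theorem \ref{thm:main} cannot be made finite. Write $\|\cdot\|_\bT$ for the distance to $\bZ$, fix an irrational $\alpha$, and put $s_1=1$. Choose alternately $m_i\in i!\,\bN$ and odd $s_{i+1}>s_i$ with
\[
\|m_i\alpha-\tfrac12\|_\bT<\frac1{8s_i},\qquad \|(s_{i+1}-1)\alpha\|_\bT<\frac1{8\max_{l\le i}m_l}.
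\]
Then $\|m_is_j\alpha\|_\bT>1/4$ for all $i,j$. Hence $\{x:\|x\alpha\|_\bT<1/8\}$ contains none of the patterns $m_i(s_j,2s_j)$, and every $n$ divides all but finitely many $m_i$.

Two things are not proved here. We do not remove the exceptional set for orbits, so Theorem \ref{thm:groups} does not contain Theorem \ref{thm:BCF}. We also say nothing about admissible families that are not spanning, such as axis-parallel corners.
\end{rem}

These results follow from one dynamical theorem, which uses only finitely many patterns at a time.

\begin{defi}
A finitely supported probability measure $\sigma$ on $\cF$ is \emph{$(D,\eta)$-generic} if $\sigma(\{\Pi=0\})\le\eta$ for every rational polynomial $\Pi$ on $(\bQ^r)^k$ of degree at most $D$ that does not vanish identically on $\cF$. A non-constant $q\in\bZ[t]$ is \emph{compatible} with $\sigma$ if $q(t)F\in(\bZ^r)^k$ for all $t\in\bZ$ and $F\in\supp\sigma$.
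\end{defi}

\begin{thm}\label{thm:dyn}
Let $(X,\mu)$ be an ergodic $\bZ^r$-space, let $\mu(B)>0$ and let $k\ge2$. There are $n,D\in\bN$, and $c>0$ depending only on $k$ and $\mu(B)$, with the following property. For every spanning admissible family $\cF\subseteq(\bQ^r)^k$, every $\varepsilon>0$ and every $e\in\bN$, there is an $\eta>0$ such that
\[
d^*\Big(\Big\{t\in\bZ:\int\mu\Big(\bigcap_{i=1}^k(-nq(t)v_i).B\Big)\,d\sigma(F)\le c\Big\}\Big)\le\varepsilon
\]
whenever $\sigma$ is a $(D,\eta)$-generic measure on $\cF$ and $q$ is a compatible polynomial of degree at most $e$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} using Theorem \ref{thm:dyn}]
The ergodic form of Furstenberg's correspondence principle gives an ergodic $\bZ^r$-space and a set $B$ with $\mu(B)=d^*(E)$, such that $E$ contains $(u_1,\dots,u_k)$ whenever $\mu(\bigcap_i(-u_i).B)>0$. Take $n$ and $D$ from Theorem \ref{thm:dyn}. Since $\cF$ is integral, every non-constant $q$ is compatible with every measure on $\cF$. As $\varepsilon$ is arbitrary, it suffices to construct $(D,\eta)$-generic measures for all $\eta>0$.

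Let $W$ be the space of restrictions to $\cF$ of polynomials of degree at most $D$, let $M=\dim W$, and view patterns as linear functionals on $W$. Suppose that $F_1,\dots,F_j$ have been chosen. Each set of at most $M-1$ of them is annihilated by a non-zero element of $W$. By irreducibility, some $F_{j+1}\in\cF$ is a zero of none of these finitely many elements. In the resulting sequence any $M$ terms are linearly independent. So the uniform measure on the first $L$ terms is $(D,M/L)$-generic.

For the converse, clear denominators in \eqref{eq:obstruction}. By homogeneity we get integer polynomials and $b\in\bN$ with $\sum_iP_i(x+uv_i)=bu^d$ for all $u$. Fix an irrational $\alpha$ and put
\begin{equation}\label{eq:badset}
E:=\{x\in\bZ^r:\|\alpha P_i(x)\|_\bT<1/(4k)\text{ for all }i\}.
\end{equation}
Every integer combination of the $P_i$ is zero or non-constant. By Weyl's theorem, $(\alpha P_i(x))_i$ is therefore equidistributed in a subtorus of $\bT^k$, and $E$ is large. If $E$ contains $nmF$, then $\|\alpha b(nm)^d\|_\bT<1/4$. This holds on a set of $m$ of density $1/2$.
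\end{proof}

\begin{rem}
Several ingredients have earlier sources. The sequence $(F_j)$ above is a polynomial version of the haystacks of \cite{BF,BCF}. The argument of Section \ref{sec:uniform} is a form of the Bessel inequality of Tao and Ziegler \cite{TZ}, whose concatenation theorems were applied to $\SL_r(\bZ)$-invariant processes in \cite{FM}. Lemma \ref{lem:irrational} is modelled on the irrational sequences of Green and Tao \cite{GT2}. The second moment over pairs of patterns is in the spirit of Glasner's theorem on dense dilations \cite{Gl} and of the orthogonality of dilated nilsequences in \cite{FH}. The set \eqref{eq:badset} extends the constructions of \cite{EGMRSS,Bou}.
\end{rem}

\section{General setup}

All $\bZ^r$-spaces preserve a probability measure, and all functions are real-valued. We write $\Avg$ for the limit of averages along a F{\o}lner sequence. For a bounded sequence $b$ on $\bZ$, put
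\[
\|b\|_*:=\limsup_{N\to\infty}\sup_{M\in\bZ}\Big(\frac1N\sum_{t=M+1}^{M+N}b(t)^2\Big)^{1/2}.
\]
This is a seminorm, and $d^*(\{|b|\ge\lambda\})\le\lambda^{-2}\|b\|_*^2$ for $\lambda>0$.

\begin{defi}[Correlations]
If $mF$ is integral, let
\[
A_F(f_1,\dots,f_k;m):=\int_X\prod_{i=1}^kf_i((mv_i).x)\,d\mu(x),
\]
and let $A_\sigma:=\int A_F\,d\sigma(F)$. When all $f_i$ equal $f$, we write $A_\sigma(f;m)$.
\end{defi}

\begin{defi}[Box seminorms \cite{Ho,TZ}]
For subgroups $C_1,\dots,C_d$ of $\bZ^r$ and bounded $f$, let
\[
\nn{f}_{C_1,\dots,C_d}^{2^d}:=\Avg_{h\in C_1\times\dots\times C_d}\int_X\Delta_hf\,d\mu,\qquad
\Delta_hf(x):=\prod_{\omega\in\{0,1\}^d}f\Big(\Big(\sum_j\omega_jh_j\Big).x\Big).
\]
This seminorm is symmetric in the $C_j$ and satisfies the Gowers--Cauchy--Schwarz inequality. There is a factor $\cZ_{C_1,\dots,C_d}$ such that $\nn{f}_{C_1,\dots,C_d}=0$ exactly when $\bE(f\mid\cZ_{C_1,\dots,C_d})=0$. When all $C_j$ equal $\bZ^r$, these are the Host--Kra factors, and we denote their join by $\cZ_\infty$.
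\end{defi}

\begin{defi}[Nilsystems and polynomial maps]
A \emph{nilsystem} is a compact quotient of a nilpotent Lie group by a discrete subgroup, with Haar measure, on which $\bZ^r$ acts by translations. A map into a connected, simply connected nilpotent Lie group is \emph{polynomial of degree at most $D$} if its logarithm is.
\end{defi}

We use five known results. The first is \cite[Theorem 2.5]{DFKS}, applied to the polynomials $q(t)(v_i-v_k)$ with $i<k$. It does not require ergodicity.

\begin{thm}\label{thm:PET}
Let $v_1,\dots,v_k$ be distinct, let $q$ be a non-constant polynomial with $q(t)F$ integral for all $t\in\bZ$, and put $C_j=\bQ(v_j-v_1)\cap\bZ^r$. There is an $s$ such that the following holds on every $\bZ^r$-space, for bounded $f_i$. If the box seminorm of $f_1$ along $C_2,\dots,C_k$, each repeated $s$ times, vanishes, then $\Avg_tA_F(f_1,\dots,f_k;q(t))=0$ along every F{\o}lner sequence.
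\end{thm}

\begin{thm}[\cite{TZ}, Theorem 1.16]\label{thm:TZ}
The intersection of $\cZ_{C_1,\dots,C_d}$ and $\cZ_{C'_1,\dots,C'_{d'}}$ is contained in the box factor of the $dd'$ subgroups $C_i+C_j'$.
\end{thm}

\begin{thm}[\cite{HK} for $r=1$; \cite{Gr,CaS} in general]\label{thm:HK}
Each Host--Kra factor of an ergodic $\bZ^r$-space is an inverse limit of ergodic nilsystems.
\end{thm}

\begin{thm}[\cite{L2}; \cite{GT1}, Theorem 8.6 and its erratum]\label{thm:equi}
Let $K$ be a connected, simply connected nilpotent Lie group with a lattice $\Lambda_K$, and let $\Psi\in C(K/\Lambda_K)$. For every polynomial map $y:\bZ^L\to K$, the limit $\Avg_t\Psi(y(t)\Lambda_K)$ exists and is the same for all F{\o}lner sequences.

Moreover, given $L$, $D$ and $\varepsilon>0$, there is a finite set $\Xi$ of non-zero continuous homomorphisms $\chi:K\to\bR$ with $\chi(\Lambda_K)\subseteq\bZ$, such that for every $y$ of degree at most $D$, either this limit is within $\varepsilon$ of the Haar integral of $\Psi$, or $\chi\circ y$ is constant modulo $1$ for some $\chi\in\Xi$.
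\end{thm}

To obtain the second part from \cite{GT1}, approximate $\Psi$ by a Lipschitz function and use the filtration whose $d$-th term is the $\lceil d/D\rceil$-th term of the lower central series. Failure of equidistribution on all large cubes $[1,N]^L$ gives characters of bounded size for which the non-constant Taylor coefficients of $\chi\circ y$ are $O(1/N)$ modulo $1$. One character occurs for infinitely many $N$.

\begin{thm}[\cite{FK,BHMP}]\label{thm:FK}
For $k\ge2$ and $\delta>0$ there is a $c(k,\delta)>0$ such that, for all commuting invertible measure preserving maps $S_1,\dots,S_k$ and all $0\le f\le1$ with $\int f\ge\delta$,
\[
\liminf_{N\to\infty}\frac1N\sum_{t=1}^N\int\prod_{i=1}^kf\circ S_i^t\ge c(k,\delta).
\]
\end{thm}

\section{Proof of Theorem \ref{thm:dyn}}

We show that the correlation averaged over $\sigma$ hardly depends on the dilation. Theorem \ref{thm:FK} then bounds its typical value from below. Two lemmas are needed. The first reduces the problem to nilsystems and uses only the spanning hypothesis.

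\begin{lem}\label{lem:uniform}
Let $\cF$ be spanning, let $\sigma$ be a $(1,\eta)$-generic measure on $\cF$, and let $q$ be compatible with $\sigma$. If $|f_i|\le1$ for all $i$ and $\bE(f_i\mid\cZ_\infty)=0$ for some $i$, then
\[
\|A_\sigma(f_1,\dots,f_k;q(\cdot))\|_*\le(rk^r\eta)^{1/(2r)}.
\]
\end{lem}

The second treats nilsystems and uses only admissibility.

\begin{lem}\label{lem:nil}
For every ergodic nilsystem $Y$ there are $n,D\in\bN$ with the following property. For every admissible family $\cF$ and every continuous $\varphi:Y\to[0,1]$ there is a number $I$ such that, given $\tau>0$ and $e\in\bN$, there is an $\eta>0$ with
\[
\|A_\sigma(\varphi;nq(\cdot))-I\|_*\le\tau
\]
for all $(D,\eta)$-generic $\sigma$ on $\cF$ and all compatible $q$ of degree at most $e$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Put $\delta=\mu(B)$, $c=c(k,\delta/2)/4$ and $f=\bE(1_B\mid\cZ_\infty)$. By Theorem \ref{thm:HK} there are an ergodic nilsystem factor $Y$ of $X$ and a continuous $\varphi:Y\to[0,1]$ with
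\[
\|f-\varphi\|_{L^1}\le\min(\delta/2,\,c/k).
\]
Then $\int\varphi\ge\delta/2$, and telescoping gives
\begin{equation}\label{eq:approx}
|A_\sigma(f;m)-A_\sigma(\varphi;m)|\le c\qquad\text{for all }\sigma\text{ and }m.
\end{equation}
Let $n$ and $D$ be given by Lemma \ref{lem:nil} for $Y$. They do not depend on $\cF$.

Now fix $\cF$, $\varepsilon$ and $e$, and put $\tau=c\min(1,\sqrt\varepsilon/2)$. Let $I$ and $\eta$ be given by Lemma \ref{lem:nil}, and decrease $\eta$ so that $k(rk^r\eta)^{1/(2r)}\le\tau$. Let $\sigma$ and $q$ be as in the theorem, and set
\[
b_1(t):=|A_\sigma(1_B;nq(t))-A_\sigma(f;nq(t))|,\qquad b_2(t):=|A_\sigma(\varphi;nq(t))-I|.
\]
The difference in $b_1$ telescopes into $k$ correlations, each containing $1_B-f$. So $\|b_1\|_*\le\tau$ by Lemma \ref{lem:uniform}, and $\|b_2\|_*\le\tau$ by Lemma \ref{lem:nil}.

Let $a$ be a common denominator for $\supp\sigma$. Lemma \ref{lem:nil} also applies to the polynomial $at$, with the same $I$. By Theorem \ref{thm:FK}, the Ces\`aro means of $A_\sigma(\varphi;nat)$ have lower limit at least $4c$. Hence $I\ge4c-\tau\ge3c$.

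If $A_\sigma(1_B;nq(t))\le c$, then \eqref{eq:approx} gives $b_1(t)+b_2(t)\ge I-2c\ge c$. The set of such $t$ has upper Banach density at most $(2\tau/c)^2\le\varepsilon$.
\end{proof}

It remains to prove the two lemmas and to deduce the applications.

\section{Proof of Lemma \ref{lem:uniform}}\label{sec:uniform}

We first record three standard properties of box factors.

\begin{lem}\label{lem:box}
Let $C_1,\dots,C_d$ be subgroups of $\bZ^r$.
\begin{enumerate}[\rm(a)]
\item The conditional expectation onto $\cZ_{C_1,\dots,C_d}$ commutes with the conditional expectation onto any factor.
\item If $d\ge2$ and all $C_j$ have finite index, then $\cZ_{C_1,\dots,C_d}\subseteq\cZ_\infty$.
\item If $\nn f_{C_1,\dots,C_d,C_d}=0$, then $\nn{f\otimes f}_{C_1,\dots,C_d}=0$ on $X\times X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f'$ be the conditional expectation of a bounded $f$ onto a factor. In the formula for $\nn{f'}^{2^d}$ we may replace $f'$ by $f$ at the vertex $\omega=0$. The Gowers--Cauchy--Schwarz inequality then gives $\nn{f'}\le\nn f$. So the projection $f\mapsto f'$ preserves the orthogonal complement of $L^2(\cZ_{C_1,\dots,C_d})$. Being self-adjoint, it commutes with the projection onto that space.

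(b) The quantity $\nn f^{2^d}_{C_1,\dots,C_d}$ is the average over $h\in C_1$ of the non-negative numbers $\nn{\Delta_hf}^{2^{d-1}}_{C_2,\dots,C_d}$. It is therefore at most $[\bZ^r:C_1]\,\nn f^{2^d}_{\bZ^r,C_2,\dots,C_d}$. Repeating this for each $C_j$ shows that the seminorm vanishes on bounded functions orthogonal to $\cZ_\infty$.

(c) Let $\mathcal I$ be the $\sigma$-algebra of $C_d$-invariant sets. Then
\[
\nn{f\otimes f}^{2^d}_{C_1,\dots,C_d}=\Avg_h\Big(\int\Delta_hf\Big)^2\le\Avg_h\int\bE(\Delta_hf\mid\mathcal I)^2=\nn f^{2^{d+1}}_{C_1,\dots,C_d,C_d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
By symmetry, assume that $\bE(f_1\mid\cZ_\infty)=0$. For $F\in\supp\sigma$ with distinct points, take $s$ and $C_2,\dots,C_k$ from Theorem \ref{thm:PET}. Let $\bE_F$ be the conditional expectation onto the box factor of these subgroups, each repeated $s$ times, with one further copy of $C_k$. If two points of $F$ coincide, let $\bE_F$ be the identity.

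The square of a correlation on $X$ is a correlation on $X\times X$. By Theorem \ref{thm:PET} and Lemma \ref{lem:box}(c), replacing $f_1$ by $\bE_Ff_1$ changes $A_F(f_1,\dots,f_k;q(\cdot))$ by a sequence of seminorm zero. Hence
\[
\|A_F(f_1,\dots,f_k;q(\cdot))\|_*\le\|\bE_Ff_1\|_{L^2}.
\]
With $M:=\int\bE_F\,d\sigma(F)$, we obtain
\begin{equation}\label{eq:M}
\|A_\sigma(f_1,\dots,f_k;q(\cdot))\|_*^2\le\int\|\bE_Ff_1\|_{L^2}^2\,d\sigma(F)=\langle Mf_1,f_1\rangle.
\end{equation}

Call $F^1,\dots,F^r$ \emph{transverse} if the $r$ vectors $v^l_{j_l}-v^l_1$, $1\le l\le r$, are linearly independent for all $j_1,\dots,j_r\in\{2,\dots,k\}$, and each $F^l$ has distinct points. By Lemma \ref{lem:box}(a), $\bE_{F^1}\cdots\bE_{F^r}$ is the projection onto the intersection of the $r$ factors. Apply Theorem \ref{thm:TZ} $r-1$ times. For a transverse tuple, the intersection lies in a box factor all of whose subgroups have finite index. Thus $\bE_{F^1}\cdots\bE_{F^r}f_1=0$ by Lemma \ref{lem:box}(b).

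Since $\cF$ is spanning and $\sigma$ is $(1,\eta)$-generic, an edge $v_i-v_j$ lies in a given proper subspace of $\bQ^r$ with $\sigma$-probability at most $\eta$. Sample $F^1,\dots,F^r$ independently. Each $F^l$ has a repeated point with probability at most $\binom k2\eta$. For each choice of $j_1,\dots,j_r$ and each $l$, the $l$-th vector lies in the span of the earlier ones with probability at most $\eta$.

If $r\ge2$, then $(k-1)^r+\binom k2\le k^r$, so the tuple fails to be transverse with probability at most $rk^r\eta$. If $r=1$, the points are distinct unless $F$ is a zero of one of the linear forms $v_i-v_j$. In that case we use a simpler argument: all $C_j$ with $v_j\ne v_1$ equal $\bZ$, so only coincidences matter. A coincidence $v_i=v_j$ with $i,j\neq1$ can be removed by multiplying $f_i$ and $f_j$ together, after which Theorem \ref{thm:PET} applies to the shorter pattern. So for $r=1$ we may take $\bE_F$ to be the identity only when $v_1=v_j$ for some $j\ne1$, and otherwise $\bE_Ff_1=0$. The exceptional probability is then at most $k\eta$.

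In all cases $\langle M^rf_1,f_1\rangle\le rk^r\eta$. The operator $M$ is positive and $\|f_1\|_{L^2}\le1$, so the spectral theorem and H\"older's inequality give
\[
\langle Mf_1,f_1\rangle^r\le\langle M^rf_1,f_1\rangle\le rk^r\eta.
\]
Together with \eqref{eq:M}, this proves the lemma.
\end{proof}

\section{Proof of Lemma \ref{lem:nil}}

An ergodic nilsystem $Y$ is uniquely ergodic. It embeds as a closed subset of a nilmanifold $N/\Lambda$, with $N$ connected and simply connected, in such a way that $Y$ contains $y_0=\Lambda$ and the generators of $\bZ^r$ act by elements $a_1,\dots,a_r\in N$; see \cite{L1,L2}, in particular \cite[\S1.11]{L1}. Thus
\[
v.y_0=g(v)\Lambda,\qquad g(v):=a_1^{v^{(1)}}\cdots a_r^{v^{(r)}},
\]
where $v^{(j)}$ are the coordinates of $v$. The map $g$ is polynomial, of degree at most $D_0\ge1$ say, and $g(0)=1$.

\subsection{Irrational orbits}

The first step is to remove the periodic part of $g$, in a way that does not refer to any pattern.

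Let $\fn$ be the Lie algebra of $N$, with the rational structure given by $\Lambda$. Put $\fn_0=\fn$, and for $d\ge1$ let $\fn_d$ be the $\lceil d/D_0\rceil$-th term of the lower central series. Then $[\fn_d,\fn_{d'}]\subseteq\fn_{d+d'}$. Choose $D\ge1$ with $\fn_d=0$ for $d>D$.

Let $\widetilde\fn$ be the space of polynomial maps $\bR^r\to\fn$ whose homogeneous part of degree $d$ takes values in $\fn_d$, for every $d$. It is a finite-dimensional nilpotent Lie algebra under the pointwise bracket. The group $\widetilde N:=\exp\widetilde\fn$ consists of maps $\bR^r\to N$ under pointwise multiplication, and it contains $g$. Put
\[
\widetilde\Lambda:=\{p\in\widetilde N:p(\bZ^r)\subseteq\Lambda\}.
\]
This subgroup is discrete, because $p$ is determined by its values on $\{0,\dots,D\}^r$. The set $\log\Lambda$ contains an additive lattice of $\fn$, so $\log\widetilde\Lambda$ spans $\widetilde\fn$. Hence $\widetilde\Lambda$ is a lattice, and the rational points of $\widetilde\fn$ are the polynomials with rational coefficients. We refer to \cite[Chapter II]{Ra} for these facts about lattices and rational subgroups.

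For $w\in\bZ^r$ and $u\in\bZ$, put
\[
p_{w,u}(v):=p(w+uv).
\]
The maps $p\mapsto p_{w,u}$ are endomorphisms of $\widetilde N$ defined over $\bQ$, and they are closed under composition.

\begin{defi}
A connected rational subgroup $H$ of $\widetilde N$ is \emph{stable} if $p\in H$ implies $p_{w,u}\in H$ for all $w\in\bZ^r$ and $u\in\bZ$. A \emph{rational character} of a connected rational subgroup is a continuous homomorphism to $\bR$ that is defined over $\bQ$.
\end{defi}

\begin{lem}\label{lem:irrational}
There are $n\in\bN$, a stable subgroup $H$ and an element $h\in H$ such that
\begin{enumerate}[\rm(a)]
\item $h(0)=1$ and $h(v)\Lambda=g(nv)\Lambda$ for all $v\in\bZ^r$;
\item if $\chi$ is a rational character of $H$ and $\chi(h_{w,u})\in\bQ$ for all $w\in\bZ^r$ and $u\in\bZ$, then $\chi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The triple $(1,\widetilde N,g)$ satisfies (a). Among all triples satisfying (a), choose one with $\dim H$ minimal. Let $U$ be the $\bQ$-vector space of characters that satisfy the hypothesis of (b), and let $H'$ be their common kernel. The space $U$ is closed under composition with the maps $p\mapsto p_{w,u}$, so $H'$ is stable. The quotient $H/H'$ is a real vector space whose dual is spanned by $U$, and the image of $H\cap\widetilde\Lambda$ is a lattice in it.

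The image of $h_{0,u}$ in $H/H'$ is a polynomial in $u$. It takes rational values at the integers, and it vanishes at $u=0$ because $h(0)=1$. So it lies in the lattice for some positive integer $u$. For this $u$, write
\[
h_{0,u}=h'\lambda,\qquad h'\in H',\quad\lambda\in H\cap\widetilde\Lambda.
\]
The constant map $h'_{0,0}$ belongs to $H'$, and its value $\lambda(0)^{-1}$ belongs to $\Lambda$. Hence the triple $(nu,H',h'\cdot(h'_{0,0})^{-1})$ satisfies (a). Minimality gives $H'=H$, that is, $U=0$.
\end{proof}

We prove Lemma \ref{lem:nil} with these values of $n$ and $D$.

\subsection{Resonant pairs}

Let $\cF$ be admissible. For $F\in\cF$, the evaluation map $\ev_F(p):=(p(v_1),\dots,p(v_k))$ is a homomorphism $\widetilde N\to N^k$ defined over $\bQ$. Let $K$ be the subgroup of $N^k$ generated by the groups $\ev_F(H)$, $F\in\cF$. It is connected and rational, so $\Lambda_K:=K\cap\Lambda^k$ is a lattice in it. Put
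\[
y_F(w,u):=\ev_F(h_{w,u})=\big(h(w+uv_1),\dots,h(w+uv_k)\big)\in K.
\]
The next lemma says that the orbits of two patterns can resonate only if the pair satisfies a non-trivial polynomial equation.

\begin{lem}\label{lem:resonant}
Let $\chi,\chi'$ be rational characters of $K$, not both zero. There is a rational polynomial $\Pi$ of degree at most $D$, not identically zero on $\cF\times\cF$, with the following property. If $F,F'\in\cF$ and
\begin{equation}\label{eq:resonance}
\chi(y_F(w,u))+\chi'(y_{F'}(w',u))
\end{equation}
is constant modulo $1$ as $w,w'$ range over $\bZ^r$ and $u$ over some infinite set of integers, then $\Pi(F,F')=0$.
\end{lem}

\begin{proof}
Extend the linear functional $\chi\circ\exp$ from the Lie algebra of $K$ to $\fn^k$, and write it as $(\xi_1,\dots,\xi_k)\mapsto\sum_i\chi_i(\xi_i)$. The real polynomials $P_i:=\chi_i\circ\log h$ have degree at most $D$, vanish at $0$, and satisfy
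\[
\chi(y_F(w,u))=\sum_iP_i(w+uv_i)\qquad\text{for all }F\in\cF.
\]
Define $P_i'$ from $\chi'$ in the same way.

Let $\theta:\bR\to\bQ$ be a $\bQ$-linear map with $\theta(1)=0$. Write $P^\theta$ for the result of applying $\theta$ to the coefficients of $P$, so that $\theta(P(x))=P^\theta(x)$ for $x\in\bQ^r$. Consider the rational polynomial
\[
\Theta_\theta(F,F';w,w',u):=\sum_iP_i^\theta(w+uv_i)+\sum_i(P_i')^\theta(w'+uv_i').
\]
Suppose that \eqref{eq:resonance} is constant modulo $1$ as in the statement. Applying $\theta$ shows that $\Theta_\theta(F,F';\cdot)$ is constant on a Zariski dense set of $(w,w',u)$. It vanishes at the origin, so it is the zero polynomial. It therefore suffices to find $\theta$ for which some coefficient of $\Theta_\theta$, viewed as a polynomial in $(w,w',u)$, is not identically zero on $\cF\times\cF$. That coefficient can be taken as $\Pi$.

Assume that there is no such $\theta$. Fixing $F'$ and $w'=0$, we find for every $\theta$ a polynomial $\psi(u)=\sum_d\psi_du^d$ with $\psi_0=0$ and
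\[
\sum_iP_i^\theta(w+uv_i)=\psi(u)\qquad\text{for all }w,u\text{ and all }F\in\cF.
\]
Let $P^\theta_{i,d}$ be the homogeneous part of degree $d\ge1$ of $P_i^\theta$. Compare the terms of total degree $d$ in $(w,u)$, and then put $u=1$. This gives
\[
\sum_iP^\theta_{i,d}(w+v_i)=\psi_d\qquad\text{for all }w\text{ and all }F\in\cF.
\]
Since $\cF$ is admissible, $\psi_d=0$.

Thus every $\theta$ annihilates $\chi(y_F(w,u))=(\chi\circ\ev_F)(h_{w,u})$, so this number is rational for all $w\in\bZ^r$ and $u\in\bZ$. By Lemma \ref{lem:irrational}(b), $\chi$ vanishes on $\ev_F(H)$ for every $F\in\cF$, and hence on $K$. By symmetry $\chi'=0$ as well, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nil}]
For $z\in\{1,\dots,n\}^r$, extend the function $y\mapsto\varphi(z.y)$ to a continuous function $\varphi_z:N/\Lambda\to[0,1]$. Let $\Phi_z$ be the restriction of $\varphi_z^{\otimes k}$ to $K/\Lambda_K$, and let $I_z$ be its Haar integral. We define $I$ as the mean of the $I_z$.

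Suppose that $uF$ is integral. By unique ergodicity, integrals over $Y$ are averages along the orbit of $y_0$. Splitting $\bZ^r$ into the cosets $z+n\bZ^r$ and using Lemma \ref{lem:irrational}(a), we get
\[
A_F(\varphi;nu)=\frac1{n^r}\sum_z\Avg_{w\in\bZ^r}\Phi_z(y_F(w,u)\Lambda_K).
\]
So it is enough to find, for each $z$, an $\eta$ which ensures that $\|b\|_*\le\tau$, where
\[
b(t):=\int\Avg_w\big(\Phi_z(y_F(w,q(t))\Lambda_K)-I_z\big)\,d\sigma(F).
\]

The function $\Psi:=(\Phi_z-I_z)\otimes(\Phi_z-I_z)$ on $K^2/\Lambda_K^2$ has integral zero and $|\Psi|\le1$. For $F,F'\in\supp\sigma$, the map
\[
y_{F,F'}(w,w',t):=\big(y_F(w,q(t)),\,y_{F'}(w',q(t))\big)
\]
from $\bZ^{2r+1}$ to $K^2$ is polynomial of degree at most $De$. We claim that
\begin{equation}\label{eq:variance}
\|b\|_*^2=\iint\Avg_{w,w',t}\Psi\big(y_{F,F'}(w,w',t)\Lambda_K^2\big)\,d\sigma(F)\,d\sigma(F').
\end{equation}
Indeed, take any sequence of intervals for $t$ whose lengths tend to infinity, and let $(w,w')$ range over cubes that grow sufficiently fast. The products form a F{\o}lner sequence, along which the averages on the right approximate the means of $b(t)^2$. By Theorem \ref{thm:equi}, the limit does not depend on this sequence.

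Apply the second part of Theorem \ref{thm:equi} to $K^2$ and $\Psi$, with degree $De$ and error $\tau^2/2$. It gives a finite set $\Xi$ of non-zero pairs $(\chi,\chi')$ of rational characters, independent of $\sigma$ and $q$. The polynomial $q$ takes infinitely many values. Hence the integrand in \eqref{eq:variance} is at most $\tau^2/2$, unless $(F,F')$ is a zero of one of the $|\Xi|$ polynomials $\Pi$ provided by Lemma \ref{lem:resonant}.

For such a $\Pi$, choose $F_0'\in\cF$ such that $\Pi(\cdot,F_0')$ is not identically zero on $\cF$. Outside a set of $F$ of measure at most $\eta$, we have $\Pi(F,F_0')\neq0$. For these $F$, the polynomial $\Pi(F,\cdot)$ vanishes on a set of measure at most $\eta$. Thus $(\sigma\times\sigma)(\{\Pi=0\})\le2\eta$, and
\[
\|b\|_*^2\le\tau^2/2+2|\Xi|\eta.
\]
The right-hand side is at most $\tau^2$ when $\eta$ is small.
\end{proof}

\section{Proofs of Theorems \ref{thm:groups} and \ref{thm:spheres}}

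For orbits, admissibility can be tested on invariant polynomials.

\begin{lem}\label{lem:orbits}
Let $r\ge2$, let $\Gamma<\GL_r(\bQ)$ be irreducible on $\bQ^r$, and let $F$ be a pattern.
\begin{enumerate}[\rm(a)]
\item $\Gamma F$ is obstructed if and only if $\sum_iP_i(x+v_i)\equiv1$ for some homogeneous $\Gamma$-invariant polynomials $P_i$ of a common degree $d\ge1$.
\item If for some $z\in\bQ^r$ every $\Gamma$-invariant polynomial is constant on $\{v_1-z,\dots,v_k-z\}$, then $\Gamma F$ is admissible.
\item If $\Gamma$ spans the matrix algebra $M_r(\bQ)$ and $F$ is affinely independent, then $\Gamma F$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An identity with invariant $P_i$ passes from $F$ to $\gamma F$. Conversely, assume \eqref{eq:obstruction} for $\Gamma F$. Replacing $x$ by $\gamma x$ gives $\sum_i(P_i\circ\gamma)(x+v_i)\equiv1$ for all $\gamma\in\Gamma$. By Chevalley's theorem on tensor products in characteristic zero, the $\Gamma$-module generated by the tuple $P=(P_i)_i$ is completely reducible. It is therefore the direct sum of its invariants and the span of the differences $P\circ\gamma-P\circ\gamma'$. So some affine combination of the tuples $P\circ\gamma$ is invariant, and it satisfies the same identity.

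(b) In an identity as in (a), the terms of degree $d$ give $\sum_iP_i=0$. Putting $x=-z$ yields $1=\sum_iP_i(v_i-z)=\sum_iP_i(v_1-z)=0$, which is absurd.

(c) Assume \eqref{eq:obstruction}. Again $\sum_iP_i=0$. The terms of degree $d-1$ in $x$ then show that the linear map
\[
\ell(T):=\sum_{i\ge2}\partial_{T(v_i-v_1)}P_i,\qquad T\in M_r(\bQ),
\]
is constant on $\Gamma$. So $\ell$ vanishes on the span of the differences $\gamma-\gamma'$. This span is a non-zero two-sided ideal of $M_r(\bQ)$, and hence $\ell=0$. The vectors $T(v_i-v_1)$, $i\ge2$, can be prescribed freely, so all derivatives of $P_2,\dots,P_k$ vanish. Then all $P_i$ are zero, which contradicts \eqref{eq:obstruction}.
\end{proof}

We also need a classical observation \cite{EGMRSS}. Let $Q$ be a non-degenerate rational quadratic form. Then $F$ lies on a level set of some $x\mapsto Q(x-z)$ exactly when $Q$ agrees on $F$ with an affine function, and in that case $z$ can be taken rational. Otherwise, linear algebra gives $\lambda_i\in\bQ$ with $\sum_i\lambda_i=0$, $\sum_i\lambda_iv_i=0$ and $\sum_i\lambda_iQ(v_i)=1$. Therefore
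\begin{equation}\label{eq:nonspherical}
\sum_i\lambda_iQ(x+\gamma v_i)=1
\end{equation}
for all $x\in\bR^r$ and all real linear isometries $\gamma$ of $Q$.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Suppose that $\Gamma$ is irreducible on $\bQ^r$ with connected Zariski closure. A connected algebraic group is an irreducible variety, so $\Gamma F$ is irreducible. It is spanning because the points of $F$ are distinct. The general statement now follows from Theorem \ref{thm:main} and Lemma \ref{lem:orbits}(a).

In case (a), pass to a finite index subgroup with connected Zariski closure. It is irreducible on $\bR^r$ and contains a proximal element. Its real commutant is a division algebra that preserves a line, so it equals $\bR$. The subgroup therefore spans the matrix algebra, and Lemma \ref{lem:orbits}(c) applies.

In case (b) the Zariski closure has a dense orbit, so the invariant polynomials are constant. In case (c) they are the polynomials in $Q$. Lemma \ref{lem:orbits}(b) applies in both cases. The necessity in (c) follows from \eqref{eq:nonspherical}.
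\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
If $F$ lies on no sphere, clear denominators in \eqref{eq:nonspherical} with $Q(x)=|x|^2$. As in the proof of Theorem \ref{thm:main}, the set \eqref{eq:badset} then has no subset congruent to $nmF$ for a set of $m$ of density $1/2$.

Now let $F$ consist of $k\ge2$ points on a sphere, and put $\cF=\SO_r(\bQ)F$. The group $\SO_r(\bQ)$ is dense in $\SO_r(\bR)$. So $\cF$ is spanning, and it is admissible by Lemma \ref{lem:orbits}(b). Apply Theorem \ref{thm:dyn} to the space and the set that correspond to $E$, obtaining $n$ and $D$. Fix a non-constant $q\in\bZ[t]$ and $\varepsilon>0$, and take the $\eta$ given for $e=\deg q$. The patterns in $\cF$ have denominators, so we must construct generic measures adapted to the prime factors of $q(t)$.

There is a fixed sequence of coordinate planes such that every element of $\SO_r(\bR)$ is a product $\rho(\beta)=\rho_1(\beta_1)\cdots\rho_\ell(\beta_\ell)$, where $\rho_j(\beta_j)$ is the rotation through $\beta_j$ in the $j$-th plane. For an odd prime $p=a^2+b^2$, let $\beta(p)$ be the argument of $(a+bi)^2/p$. The entries of the rotation through $\beta(p)$ have denominator exactly $p$, so these angles are distinct.

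Choose $J\ge2D\ell/\eta$. Given disjoint sets $S_1,\dots,S_\ell$ of $J$ such primes each, let $\sigma$ be the law of $\rho(\beta(p_1),\dots,\beta(p_\ell))F$, where the $p_j\in S_j$ are independent and uniform. Let $\Pi$ have degree at most $D$ and not vanish identically on $\cF$. Then $\Pi(\rho(\beta)F)$ is a non-zero trigonometric polynomial of degree at most $D$ in each variable. Counting zeros one variable at a time gives $\sigma(\{\Pi=0\})\le2D\ell/J\le\eta$. So $\sigma$ is $(D,\eta)$-generic, and the product of the $\ell J$ primes is a common denominator for its support.

Consider the primes that split completely in the splitting field of $(t^2+1)q(t)$. Their reciprocals have a divergent sum. All but finitely many of them are congruent to $1$ modulo $4$ and divide some value of $q$. By the Chinese remainder theorem, we can choose a product $R$ of such primes so that, for all but a proportion $\varepsilon$ of the residues $t_0$ modulo $R$, at least $\ell J$ of the primes dividing $R$ also divide $q(t_0)$.

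For each of these residues, the polynomial $q(Rt+t_0)$ has degree $e$ and is compatible with a measure $\sigma$ as above. Theorem \ref{thm:dyn} applies to each of them. Hence the set of $t$ for which $E$ contains no rotation of $nq(t)F$ has upper Banach density at most $2\varepsilon$. Since $\varepsilon$ and $q$ were arbitrary, the theorem follows.
\end{proof}

\end{document}
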